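# A short proof that the cop throttling number is sublinear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonato et al. proved that every connected $n$-vertex graph has cop throttling number at most $(2+o(1))\,n\sqrt{W(\ln n)/\ln n}$. We give a one-page deterministic proof of the stronger bound $O(n(\log\log n)^2/\log n)$. The only outside result it uses is Hall's marriage theorem. The proof also shows that, on every large connected graph, $\varepsilon n$ cops win in a number of rounds that depends only on $\varepsilon$.

## 1. Introduction

In Cops and Robbers, the cops choose vertices of a finite graph $G$, with repetition allowed, and then the robber chooses a vertex. In each round, every cop moves along an edge or stays put, and then the robber does the same. The robber is captured when he shares a vertex with a cop.

Let $\operatorname{capt}_j(G)$ be the least number of rounds in which $j$ cops can force capture, or $\infty$ if they cannot. The *cop throttling number*, introduced by Breen et al. [5], is
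$$\operatorname{th}_c(G)=\min_j\,\bigl(j+\operatorname{capt}_j(G)\bigr).$$
Throughout, $\log$ means $\log_2$.

### Previous results

The best general upper bound that I know of in the literature first appeared in a note of Bonato and English [4] and is Theorem 2.7 of Bonato et al. [3]. Here $W$ is the Lambert function.

**Theorem A** ([3, 4]). *Every connected graph $G$ on $n$ vertices satisfies*
$$\operatorname{th}_c(G)\le \frac{(2+o(1))\,n\sqrt{W(\ln n)}}{\sqrt{\ln n}}.$$

The paper [3] also constructs connected graphs with $\operatorname{th}_c(G)=\Omega(n^{2/3})$.

More is known about the cop number, which ignores time. The bound $n2^{-(1-o(1))\sqrt{\log n}}$ was proved in [7, 9, 10]. Erde [6] recently proved the bound $O(n^{3/4}\log n)$ by an entropy argument, and reports that Geneson independently obtained essentially the same bound. A bound on the cop number does not by itself give a sublinear throttling number, since merely walking the cops to the robber's part of the graph can take a linear number of rounds.

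### What is new

**Theorem 1.** *Let $k\ge2$ be an integer, and put*
$$r=k\lceil\log k\rceil,\qquad m=k^{\,r+k+1}.$$
*On every connected graph with $n\ge km$ vertices, at most $3n/k+1$ cops can capture the robber within $km+k$ rounds.*

The number of rounds does not depend on $n$.

**Corollary 2.** *Every connected graph $G$ on $n$ vertices satisfies*
$$\operatorname{th}_c(G)=O\!\left(\frac{n(\log\log n)^2}{\log n}\right).$$
*In particular, Theorem A holds, even with $2+o(1)$ replaced by $o(1)$.*

The proof in [3, 4] first establishes a timed version of geodesic guarding. It then decomposes the graph in three stages, into long geodesics, stars and short geodesics. The cops guard the geodesics one after another, and released cops dominate the remaining component. Large and small diameter are treated separately.

Our proof has no geodesic guarding, no staged decomposition and no redeployment. One minimization places the *sentries*, who stand still until the robber comes next to one of them. The other cops, the *runners*, are spaced evenly along a walk. They look at the robber's starting vertex once and then go to fixed destinations.

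### Credit

Frieze, Krivelevich and Loh [7, Section 3] bounded the cop number of digraphs by using stationary cops to remove large degrees and non-expanding sets. They then filled a ball around the robber using Hall's theorem, a step that also appears in Bollobás, Kun and Leader [2]. We use both ideas.

In [7], the mobile cops first travel to a random configuration in the robber's component, and this travel time is not controlled. We avoid that journey by cutting off only sets of bounded size and by placing the runners along a tour of a spanning tree, a standard device for distance domination. This one placement serves every component, small or large, and needs no probability.

## 2. The proof

Let $G$ have vertex set $V$. For a graph $H$ and a set $A\subseteq V(H)$, let $B_H(A,s)$ be the set of vertices within distance $s$ of $A$ in $H$, and let $N_H[A]=B_H(A,1)$. We omit the subscript when $H=G$.

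We use Hall's theorem [8]: if every subset $A$ of one side $T$ of a finite bipartite graph has at least $|A|$ neighbours, then some matching covers $T$.

**Proof of Theorem 1.**

**Runners.** Going around a spanning tree gives a walk with fewer than $2n$ terms that visits every vertex. Cut it into at most $2n/k+1$ *blocks*, each consisting of at most $k$ consecutive terms. Put one runner at the start of each block.

Suppose that a set $T\subseteq V$ and an integer $s\ge 0$ satisfy
$$|B(A,s)|\ge k|A|\qquad\text{for every }A\subseteq T. \tag{1}$$
Then each such $B(A,s)$ meets at least $|A|$ blocks. By Hall's theorem, we can assign distinct blocks to the vertices $u\in T$ so that the block of $u$ meets $B(u,s)$. The runner of that block is within distance $s+k$ of $u$. Hence *if (1) holds, the runners can occupy all of $T$ after $s+k$ moves.*

**Sentries.** For $X\subseteq V$, let $U(X)$ be the set of vertices lying in components of $G-N[X]$ that have more than $m$ vertices. Choose $X$ to minimize
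$$k|X|+|U(X)|,$$
and put one sentry on each vertex of $X$. Comparison with the empty set gives $k|X|\le n$, so we have used at most $3n/k+1$ cops in total.

Let $H=G[U(X)]$. Adding a set $Y$ to $X$ can only shrink $U(X)$, and by minimality it removes at most $k|Y|$ vertices from $U(X)$. This gives
$$|N_H[u]|\le k\qquad\text{for every }u\in V(H), \tag{2}$$
$$|N_H[A]|\ge(1+1/k)\,|A|\qquad\text{for every }A\subseteq V(H)\text{ with }|A|\le m. \tag{3}$$
For (2), take $Y=\{u\}$, which removes all of $N_H[u]$. For (3), take $Y=N_H[A]\setminus A$. Any component of $G-N[X\cup Y]$ that meets $A$ is contained in $A$, and so has at most $m$ vertices. Thus all of $A$ is removed, and $|A|\le k|Y|$.

**Capture.** If the robber is ever in $N[X]$, a sentry captures him by the cops' next move. So assume that he starts at a vertex $v\notin N[X]$. We choose $s$ and $T$ satisfying (1).

* *Suppose $v\notin U(X)$.* Let $s=km$, and let $T$ be the vertex set of the component of $G-N[X]$ containing $v$. Then $|T|\le m$. Since $G$ is connected and $n\ge km$, every nonempty $A\subseteq T$ has $|B(A,s)|\ge km\ge k|A|$.

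* *Suppose $v\in U(X)$.* Let $s=r$ and $T=B_H(v,r+k)$. By (2), $|T|\le k^{r+k}=m/k$. If some $A\subseteq T$ violated (1), then $|B_H(A,j)|<k|A|\le m$ for all $j\le r$. We could then apply (3) $r$ times. Since $(1+1/k)^k\ge2$, this gives the contradiction
$$|B_H(A,r)|\ge(1+1/k)^r|A|\ge2^{\lceil\log k\rceil}|A|\ge k|A|.$$

In both cases, $T$ contains every vertex that the robber can reach within $s+k$ moves without entering $N[X]$. Send the runners to occupy $T$. If the robber enters $N[X]$ before round $s+k$, a sentry captures him by that round. Otherwise he is in $T$ when the runners complete their $(s+k)$-th move, and a runner captures him. As $s\le km$, the game lasts at most $km+k$ rounds. ∎

**Proof of Corollary 2.** Let $n$ be large and take
$$k=\left\lfloor\frac{\log n}{2(\log\log n)^2}\right\rfloor.$$
Then
$$\log(km)=(r+k+2)\log k=(1+o(1))\,k(\log k)^2\le\bigl(\tfrac12+o(1)\bigr)\log n.$$
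So Theorem 1 applies, and
$$\operatorname{th}_c(G)\le \frac{3n}{k}+n^{1/2+o(1)}=O\!\left(\frac{n(\log\log n)^2}{\log n}\right).$$
This is $o(n/\sqrt{\ln n})$. Since $W(\ln n)\ge1$ for large $n$, Theorem A follows. ∎

## 3. Addendum: a stronger bound from a heavier tool

The proof of Theorem A is complete, and nothing above depends on this section. We record that the same placement along a walk converts Erde's theorem into a polynomial saving for throttling. I have not seen Geneson's work mentioned in [6], and I claim no priority for this consequence.

**Theorem B** (Erde [6, Theorem 1.2 and its proof]). *On a connected graph with $h\ge2$ vertices and diameter $D$, $O(D\sqrt h\log^2h)$ cops can capture the robber within $O(D\log h)$ rounds.*

**Proposition 3.** *Every connected graph $G$ on $n$ vertices satisfies $\operatorname{th}_c(G)=O\bigl(n^{4/5}(\log n)^{6/5}\bigr)$.*

*Proof.* Let $n$ be large, and put
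$$k=\bigl\lceil n^{1/5}(\log n)^{-6/5}\bigr\rceil,\qquad \ell=\lceil n/k\rceil,\qquad L=k\log^3n.$$

We first use ball growing, as in Awerbuch [1]. Starting with $F=G$, repeat the following until $F$ is empty. Pick $v\in V(F)$ and the least $j\ge0$ such that
$$|B_F(v,j+1)|\le(1+1/k)\,|B_F(v,j)|.$$
Call $B_F(v,j)$ a *piece*, station a cop on each vertex of $B_F(v,j+1)\setminus B_F(v,j)$, and delete $B_F(v,j+1)$ from $F$.

This uses at most $n/k$ cops and confines the robber to one piece. The choice of $j$ gives $(1+1/k)^j\le n$, so each piece induces a connected graph of diameter at most $2k\log n$. By Theorem B, a team of $O(L\sqrt h)$ cops wins on a piece with $h$ vertices within $O(k\log^2n)$ rounds. This is trivially true also for $h=1$.

Give each piece with $h>\ell$ its own team. Since $\sqrt h\le h/\sqrt\ell$ and the pieces are disjoint, this costs $O(Ln/\sqrt\ell)$ cops.

For the smaller pieces, cut the walk from Section 2 into $O(n/\ell)$ blocks of at most $\ell$ terms. Put a team of $O(L\sqrt\ell)$ cops at the start of each block, which again costs $O(Ln/\sqrt\ell)$ cops. If the robber's piece has at most $\ell$ vertices, the team of a block meeting it reaches its starting positions within $2\ell$ rounds and then plays the strategy of Theorem B.

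Adding cops and rounds gives
$$\operatorname{th}_c(G)=O\!\left(\frac nk+k^{3/2}\sqrt n\,\log^3n\right)=O\bigl(n^{4/5}(\log n)^{6/5}\bigr).\qquad∎$$
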